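\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,cite,indentfirst}
\newcommand{\C}{\mathbb C}
\newcommand{\lead}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\parindent 14pt
\begin{center}
{\Large\bf Convergence and divergence of homotopy reduction series:
a general principle for perturbed mKdV equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
{\bf Abstract:} The convergence of the infinite series reductions to
perturbed modified Korteweg-de Vries (mKdV) equations is decided.
Any nonconstant local holomorphic solution is allowed at zeroth
order, including Painlev\'e II, elliptic and solitary waves. For
second order dissipation the series converges exactly when its free
data grow at most geometrically, but no choice of data reaches all
perturbation strengths on a fixed domain. For a derivative of order
$m\ge4$, in particular for fourth order dispersion, the series
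diverges for every choice of data, and its least Gevrey order is
$m-3$. The same holds for almost every polynomial perturbation of
that scaling weight. A truncated series still approximates an exact
solution with exponentially small error.
\end{quote}

A nonintegrable system is often studied by expanding around an
integrable one. The approximate symmetry method \cite{FS} reduces
all orders of such an expansion to ordinary differential equations.
Jiao, Yao and Lou \cite{JYL} joined the direct method \cite{CK} to
homotopy analysis \cite{Liao} and obtained reductions of arbitrary
order for two perturbed mKdV equations. Their series are formal.
They suggested convergence for small time in the dissipative case,
for large time in the fourth order case, and also for strong
perturbations, and they asked for a general principle. Zhang
\cite{Zhang} later showed that homotopy series and approximate
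symmetry series are equivalent, and a first order theory of
perturbed mKdV kinks is given in \cite{Ossi}. Gevrey \emph{upper}
bounds are known for many singularly perturbed equations
\cite{CRSS,LM}. The closest results on actual divergence concern
solitary waves with fifth order dispersion and rest on an inner
equation at a complex pole. This idea appears in \cite{PRG}; see
\cite{BGP} for a rigorous treatment in the mKdV setting, and
\cite{BGLP} for the link between a Stokes constant and the
divergence of the inner series. These works treat travelling waves,
so that the problem is an ordinary differential equation.

In this letter, we prove such a principle for the partial
differential equation itself. No symmetry or boundary condition is
imposed, and the order of the perturbation is arbitrary.

We consider
\begin{equation}
K[u]\equiv u_t+6au^2u_x+u_{xxx}=\epsilon F[u],\qquad a=\pm1.\label{eq}
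\end{equation}
Give $\partial_x^ku$ the weight $k+1$, and add weights in products.
For $m\ge2$ let
\begin{equation}
F[u]=\partial_x^mu+\sum_{i=1}^{\ell}b_iM_i[u]+G[u],\qquad
d=\max(m-3,0),\label{F}
\end{equation}
where the $M_i$ are the nonlinear monomials of weight $m+1$,
$b\in\C^\ell$, and $G$ is any polynomial of weight at most $m$ with
constant coefficients. The perturbations $u_{xx}$, $u_{xxxx}$ and
$u_{xx}+u_{xxxx}$ of \cite{JYL} all have $b=0$.

The homotopy model $(1-q)K+q(K-\epsilon F)=0$ depends only on
$q\epsilon$. At $q=1$ its series solution is therefore
\begin{equation}
u=\sum_{j=0}^\infty\epsilon^ju_j(x,t),\label{ser}
\end{equation}
where $K[u_0]=0$ and, for $j\ge1$,
\begin{equation}
u_{j,t}+6a(u_0^2u_j)_x+u_{j,xxx}=f_j\equiv[F]_{j-1}
-2a\,\partial_x\!\!\sum_{\substack{k+l+n=j\\ k,l,n<j}}\!\!u_ku_lu_n.
\label{hier}
\end{equation}
Here $[\,\cdot\,]_j$ is the $j$th coefficient of a power series. We
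always take the $u_j$ holomorphic on a common domain
$\Omega\subset\C^2$. The \emph{free data} are the values of
$u_j,u_{j,x},u_{j,xx}$ $(j\ge1)$ on a holomorphic curve $x=\chi(t)$.

Up to normalization, the reductions of \cite{JYL} are
\begin{equation}
u_j=(3t)^{-\frac{1+(m-3)j}3}P_j(z),\ \ z=x(3t)^{-\frac13},
\qquad\mbox{or}\qquad u_j=P_j(z),\ \ z=x+ct,\label{red}
\end{equation}
the first for $G=0$. There $P_0$ is a Painlev\'e II function, or an
elliptic function or one of its degenerations. On a curve $z=z_0$
the free data amount to the three integration constants of each
$P_j$. Our results are as follows.

\lead{Theorem 1.} Let $u_0$ be holomorphic near
$(\chi(t_0),t_0)$. Let the free data be holomorphic and bounded by
$A^jj!^d$, $A\ge1$, in a fixed disc about $t_0$. Then
\begin{equation}
|u_j|\le(CA)^jj!^d\qquad(j\ge1)\label{gev}
\end{equation}
near that point. A bound of this form also holds near any path in
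the line $t=t_0$ along which $u_0$ continues holomorphically from
that point. For $m\le3$, Eq.~\eqref{ser} thus converges to an exact
solution for small $\epsilon$. For $m\ge4$, there are $c_*>0$ and a
fixed neighbourhood of the point on which, for all small
$\epsilon\neq0$, the partial sum of order
$J=\lfloor c_*|\epsilon|^{-1/d}\rfloor$ is within $e^{-J/2}$ of an
exact solution.

\lead{Theorem 2.} Let $m\ge4$. There is a pluripolar set
$Z\subset\C^\ell$, depending only on $m$ and $a$, with $0\notin Z$,
such that the following holds for every $b\notin Z$, every $G$ and
every series \eqref{ser} with nonconstant $u_0$.

(i) On every ball $B\Subset\Omega$,
\ $\limsup_j(\sup_B|u_j|/j!^d)^{1/j}>0$.

(ii) For the reductions \eqref{red},
$\limsup_j(|P_j(z)|/j!^d)^{1/j}>0$ for all $z$ outside a polar set.
Hence, for almost every real $z$ in the domain of the $P_j$, the
series diverges for all $t$ and all $\epsilon\ne0$.

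\lead{Theorem 3.} Let $F=u_{xx}$ and let $u_0$ be nonconstant on
$\Omega$. There is a finite $R=R(u_0,\Omega)$ such that no series
\eqref{ser} beginning with $u_0$ converges locally uniformly on
$\Omega\times\{|\epsilon|<R\}$.

\medskip
For $m\le3$ the growth condition in Theorem 1 is also necessary for
locally uniform convergence, by Cauchy's estimates. A pluripolar set
has measure zero in $\C^\ell$, and so does its intersection with
$\mathbb R^\ell$ in $\mathbb R^\ell$. Below, $C$ denotes constants
independent of $j$, and $\ll$ denotes coefficientwise majorization.

\lead{Proof of Theorem 1.} We use majorants and Nagumo norms, as is
usual for such bounds \cite{CRSS}. Take $t_0=0$ and use $x-\chi(t)$
in place of $x$. This only adds a term $-\chi'u_x$ to $K$, which
affects none of the estimates. Suppose that $u_0$ is holomorphic
near $\{|x|\le\rho,\ t=0\}$. For a power series $f(x,t)$ put
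$$f^*(s)=\sum_{n\ge0}\frac{s^n}{n!}\max_{k+p=n}\kappa^p
|\partial_x^k\partial_t^pf(0,0)|.$$
Then $|f(x,t)|\le f^*(|x|+|t|/\kappa)$, and
$$(fg)^*\ll f^*g^*,\qquad (f_x)^*,\ \kappa(f_t)^*\ll(f^*)',\qquad
f^*\ll f(0,\cdot)^*+\int_0^s(f_x)^*.$$
In particular $(f_t)^*\ll f_t(0,\cdot)^*+\kappa^{-1}(f_x)^*$. Fix
$\kappa>0$ so small that the majorants of $u_0$, $\chi'$ and the
data converge beyond $s=\rho$. By these rules, Eq.~\eqref{hier}
gives a linear Volterra majorant for
$\sum_{k\le2}(\partial_x^ku_j)^*$. Gronwall's lemma and one more use
of Eq.~\eqref{hier} give
$$W_j(s)\equiv\sum_{k\le3}(\partial_x^ku_j)^*(s)\le
C\big(A^jj!^d+f_j^*(s)\big),\qquad0\le s<\rho.$$

Let $|W|_n=\sup_{0\le s<\rho}(1-s/\rho)^nW(s)$. From
$W'(s)\le W(s+h)/h$ with $h=(\rho-s)/(n+1)$ we get
$|W'|_{n+1}\le e(n+1)|W|_n/\rho$. Every monomial
$\prod\partial_x^{k_i}u$ of $F$ has $\sum\max(k_i-3,0)\le d$, so its
derivatives beyond the third cost at most $Cj^d$. Also
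$\prod j_i!\le(\sum j_i)!$. Thus $\omega_j=|W_j|_{dj}/j!^d$ and
$Y=\sum_{j\ge1}\omega_j\zeta^j$ satisfy
\begin{equation}
Y\ll C\Big\{\frac{A\zeta}{1-A\zeta}+Y^2+Y^3+A\zeta(1+Y)^{m+1}\Big\}.
\label{maj}
\end{equation}
By the implicit function theorem, the corresponding equation has a
solution which is holomorphic in $A\zeta$ and vanishes at $0$. It
majorizes $Y$ by induction. This proves Eq.~\eqref{gev} near every
disc $\{|x|\le\rho'<\rho,\ t=0\}$, and a finite chain of discs
treats a path. We note for later use that $C$ is independent of $A$,
and that the bound up to a given order uses the data only up to that
order.

Now let $d\ge1$, $h=|\epsilon|^{1/d}$ and $eCAc_*^d=1/2$. The sum
$S=\sum_{j\le J}\epsilon'^ju_j$ is uniformly bounded for
$|\epsilon'|\le e|\epsilon|$. So is $K[S]-\epsilon'F[S]$ on a
smaller neighbourhood. This residual vanishes to order $J+1$ in
$\epsilon'$, so it is $O(e^{-J})$ at $\epsilon'=\epsilon$ by
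Schwarz's lemma. Let $S+v$ be the power series solution of
Eq.~\eqref{eq} with $\partial_x^kv(0,t)=0$ for $k<m$, and put
$V=\sum_{k<m}h^k(\partial_x^kv)^*$. We have
$h^{m-1}/|\epsilon|=h^2$, and each monomial of $F-\partial_x^mu$
contains at most $m-1$ derivatives in all. Solving for
$\partial_x^mv$ therefore gives
$$V\ll h^{-1}\int_0^sQ\,\big(V(1+V)^m+e^{-J}\big),$$
with a convergent series $Q(s)$ independent of $\epsilon$. Hence
$V(s)\le e^{-J+Cs/h}$ as long as the right side is at most $1$. This
is at most $e^{-J/2}$ on a fixed interval of $s$. \hfill$\square$

\medskip
Both remaining theorems use a universal gradient bound, which we
obtain by Zalcman's rescaling device \cite{Zal}.

\lead{Lemma.} There is an absolute constant $C$ such that
$|u_x(0,0)|\le C\rho^{-2}$ whenever $u$ is a holomorphic solution of
$K[u]=\epsilon u_{xx}$ on $|x|<\rho$, $|t|<\rho^3$ and
$|\epsilon|\rho\le1$.

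\lead{Proof.} By the scaling $u\mapsto lu(lx,l^3t)$,
$\epsilon\mapsto l\epsilon$, we may take $\rho=2$. Suppose that
$|u_x(0,0)|\to\infty$ along a sequence of solutions. For $p=(x,t)$
write $\langle p\rangle=\max(|x|,|t|^{1/3})$. Choose $p$ maximizing
$(1-\langle p\rangle)|u_x(p)|^{1/2}$ on $\langle p\rangle\le1$, move
it to the origin, and rescale with $l=|u_x(p)|^{-1/2}$. The new
solutions have $\epsilon\to0$, $|u_x(0,0)|=1$, and $|u_x|\le4$ on
bidiscs exhausting $\C^2$. By the theorems of Montel and Liouville,
$u_x$ tends along a subsequence to a constant $\omega\ne0$.

For fixed $x$, the function $u$ solves the Riccati equation
$u_t=p_1u^2+p_2$, where $p_1=-6au_x\to-6a\omega$ and
$p_2=\epsilon u_{xx}-u_{xxx}\to0$. Write $u=\alpha/\beta$ with
$\alpha_t=p_2\beta$, $\beta_t=-p_1\alpha$ and
$|\alpha(0)|+|\beta(0)|=1$. Since $u$ is holomorphic, $\beta$ has no
zeros. In any limit $\alpha$ is constant and
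$\beta=\beta(0)+6a\omega\alpha t$, so Hurwitz's theorem forces
$\alpha=0$. Thus $u(x,0)\to0$ for every $x$, which contradicts
$u_x\to\omega$. \hfill$\square$

\lead{Proof of Theorem 3.} A solution of $K[u_0]=0$ which is affine
in $x$ is constant, as the coefficient of $x^2$ shows. So the open
set $\Omega'=\{u_{0,xx}\ne0\}$ is not empty.

Suppose that there is a sequence of solutions $u$ with radii tending
to infinity, all equal to $u_0$ at $\epsilon=0$. By the Lemma,
$w=u_x$ is $O((1+|\epsilon|)^2)$, locally uniformly in $\Omega$ and
uniformly along the sequence. Differentiating Eq.~\eqref{eq} shows
that $g=uw_x$ satisfies
$$6a(g^2+2w^2g)=w_x(\epsilon w_{xx}-w_{xxx}-w_t),$$
so $g=O((1+|\epsilon|)^4)$. Along a subsequence, $w$ and $g$
therefore tend to polynomials in $\epsilon$. At a point of $\Omega'$
the limit of $w_x$ is a nonzero polynomial, so it has no zeros on
large circles. The maximum principle in $\epsilon$ then shows that
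the functions $u=g/w_x$ are locally uniformly bounded on
$\Omega'\times\C$. Their limit is a solution which is entire and
rational in $\epsilon$, hence a polynomial.

Let $N$ be its degree and $n\le N$ the degree of $u_x$. The term
$u^2u_x$ has degree $2N+n$, and the other terms of Eq.~\eqref{eq}
have degree at most $\max(N,n+1)$. Hence $N=0$. Then
Eq.~\eqref{eq} gives $u_{0,xx}=0$, a contradiction. \hfill$\square$

\lead{Proof of Theorem 2.} Call a series \emph{small} on an open set
if $(|u_j|/j!^d)^{1/j}\to0$ locally uniformly there. If (i) fails,
the series is small on a ball. We carry this property to a pole of
$u_0$, deduce a bound for a universal sequence $c_j(b)$, and show
that the bound is false.

\lead{Step 1: reaching a pole.} We use Domrin's theorem
\cite{Dom}: a solution of the mKdV equation holomorphic on a bidisc
$D'\times D$ extends meromorphically to $\C\times D$. If the
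extension of $u_0$ were holomorphic, the Lemma with $\epsilon=0$
would bound $u_{0,x}$ on each line $t={\rm const}$. Then $u_0$ would
be affine in $x$, hence constant. So $u_0$ has a polar curve, and
this curve contains no line $t={\rm const}$. Near a generic point it
is a graph $x=\phi(t)$. With $\xi=x-\phi(t)$, the most singular
terms of $K[u_0]=0$ give $u_0=r/\xi+O(1)$ and $r^2=-a$. Replacing
$u$ by $ru$, we may assume $a=-1$ and $r=1$. This multiplies each
$b_i$ by a power of $r$.

Theorem 1 continues the series, with the bound \eqref{gev}, along
paths in the lines $t={\rm const}$ which avoid the poles. Given that
bound, the three circles theorem carries smallness from any ball to
larger concentric balls. After translating $t$ and shrinking $D$, we
thus have a series which is small for
$$\xi\in\Sigma=\{|\xi|<\rho,\ {\rm Re}\,\xi>0\},\qquad
t\in D=\{|t|<2\sigma\}.$$

\lead{Step 2: the limit at the pole.} Put $\xi=e^{-\tau}$ and
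$\epsilon=(-\xi)^dy$, and define by Taylor expansion
\begin{equation}
U=\xi\,u\big(\phi(t)+\epsilon\psi(t)+\gamma\epsilon\tau+\xi(1-X),t\big)
=\sum_{j\ge0}y^jU_j(\tau,X,t).\label{U}
\end{equation}
For $d\ge2$ we take $\gamma=\psi=0$. For $d=1$ they are chosen below
to remove a resonance, in the manner of Lighthill's strained
coordinates \cite{Lig}. The shift preserves smallness, because
Cauchy's estimates bound the shifted $j$th coefficient by
$\sum_kC^k\sup|u_{j-k}|$. The chain rule and Eq.~\eqref{eq} give
\begin{gather}
(\partial_\tau+d\,y\partial_y+1)U=(1-X+\gamma y)U_X,\label{T}\\
U_{XXX}-6U^2U_X=y\Phi[U]+\xi^3U_t+\xi^2\phi'U_X+\xi yH[U].\label{P}
\end{gather}
Here $\Phi=\partial_X^mU+\sum\pm b_iM_i[U]$ with fixed signs, and
$H$ has weight at most $m$, with coefficients polynomial in $\xi$
and $\psi'$. For $w_j^k=\partial_X^kU_j|_{X=0}$, Eq.~\eqref{T} reads
\begin{equation}
(\partial_\tau+dj+k+1)w_j^k=w_j^{k+1}+\gamma w_{j-1}^{k+1}.\label{Tk}
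\end{equation}
Quantities with a negative lower index are zero.

The \emph{inner system} consists of Eq.~\eqref{Tk} for constants
$w_j^k=c_j^k$ and Eq.~\eqref{P} at $X=\xi=0$, with $c_0^k=k!$. It
expresses all $c_j^k$ through the numbers $c_j\equiv c_j^0$, and it
gives $p(dj)c_j$ as a real polynomial in
$b,\gamma,c_1,\dots,c_{j-1}$, where
$$p(n)=(n+1)(n+2)(n+3)-6(n+3)=(n-1)(n+3)(n+4).$$
The only resonance is $d=j=1$. There $c_1^1=2c_1-\gamma$ and
$c_1^3=24c_1-26\gamma$, so the equation is $-20\gamma=\Phi_0$, where
$\Phi_0$ is the value of $\Phi$ at $\partial_X^kU=k!$. This fixes
$\gamma$, and we set $c_1=0$. In all cases the $c_j$ are now real
polynomials in $b$ alone. For $d=1$ and $b=0$ we have $\gamma=-6/5$.

Let $\mathcal E$ be the class of holomorphic functions on
$\Sigma\times D$ which are $O(|\xi|^{1/2})$ as $\xi\to0$, uniformly
on closed subsectors and compact subsets of $D$. It is closed under
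products, $\partial_\tau$ and $\partial_t$. We claim that, for a
suitable $\psi$,
\begin{equation}
w_j^k-c_j^k\in\mathcal E\qquad\mbox{for all }j,k.\label{lim}
\end{equation}
To control $t$ derivatives we use a shrinking radius. For
$f=\sum f_p(\tau)t^p$ and $0<r_0<2\sigma$, put
$\|f\|=\sum|f_p(\tau)|(r_0+|\xi|)^p$ for small $\xi$. This is an
algebra norm. Along horizontal lines in $\tau$, termwise
differentiation gives, almost everywhere and for real $n$,
\begin{equation}
\frac{\rm d}{{\rm d}\tau}\|f\|+n\|f\|+|\xi|\,\|f_t\|
\le\|(\partial_\tau+n)f\|.\label{en}
\end{equation}

The claim is clear for $j=0$. If it holds below order $j$, then
Eqs.~\eqref{P} and \eqref{Tk} show that $v=w_j^0-c_j$ satisfies
$$p(\partial_\tau+dj)v=\xi^3v_t+O(\xi)v+O(\xi)v_\tau+g,\qquad
g\in\mathcal E.$$
After a constant change of basis, $V=(v,v_\tau,v_{\tau\tau})$
satisfies
$$V_\tau+\Delta V=O(\xi)V+O(\xi^3)V_t\pmod{\mathcal E},\qquad
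\Delta={\rm diag}(dj-1,\,dj+3,\,dj+4).$$
For small $\xi$ the term in $V_t$ is absorbed by the left side of
Eq.~\eqref{en}. So the derivative of $\|V\|$ is at most
$C|\xi|\|V\|+C|\xi|^{1/2}$, and $\|V\|$ is bounded. Since $r_0$ is
arbitrary, it follows that $V_\tau+\Delta V\in\mathcal E$.
Integration gives $V\in\mathcal E$ when $dj\ge2$. When $dj=1$ it
gives $v-v_\infty(t)\in\mathcal E$ with $v_\infty$ holomorphic on
$D$. The function $\psi$ contributes
$-\xi^2u_{0,x}\psi=\psi+O(\xi)$ to $w_1^0$, so we choose it to make
$v_\infty=0$. Now Eq.~\eqref{Tk} gives Eq.~\eqref{lim} for all $k$.

By its definition, $U$ also satisfies
$$U(\tau,X,t;y)=(1-X)^{-1}U\big(\tau-\log(1-X),\,
\gamma y'\log(1-X),\,t;\,y'\big),\qquad y'=y(1-X)^{-d}.$$
This expresses $U_j$ through finitely many $w_i^k$. By
Eq.~\eqref{lim}, each $U_j$ stays bounded as $\tau\to+\infty$,
locally uniformly in $|X|<1$ and $t\in D$.

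\lead{Step 3: reading the recursion in both directions.} From now on
$\tau$ is real and $r_0=\sigma$. Fix $\lambda=1.1^{1/m}$, and fix
$\tau_1>0$ with $2e^{-\tau_1}<\min(\rho,\sigma)$. For
$\tau_1<T\le\infty$ define
$$N_j^k=\sup_{\tau_1\le\tau<T}\frac{\|w_j^k\|}{\lambda^k(dj+k)!},\qquad
N_j=\sup_kN_j^k,\qquad
\beta_j=\sup_k\frac{\|w_j^k\|+\|\partial_tw_j^k\|}{\lambda^k(dj+k)!}
\bigg|_{\tau=\tau_1},$$
and replace $N_0$ by $\max(N_0,1)$. Use Cauchy's estimates on
$|X|\le1/\lambda$ and the inequality $k!\,j!^d\le(dj+k)!$. Step 2
shows that each $N_j$ is finite even for $T=\infty$. Smallness shows
that $\beta_j^{1/j}\to0$, and that $N_j^{1/j}\to0$ when $T<\infty$.
All constants below are independent of $T$ and $k$.

Put $n=dj+k+1$. Integrating Eq.~\eqref{en} for Eq.~\eqref{Tk} gives
\begin{equation}
\|w_j^k(\tau)\|+\int_{\tau_1}^\tau e^{-n(\tau-s)-s}
\|\partial_tw_j^k(s)\|\,{\rm d}s\le\|w_j^k(\tau_1)\|
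+\frac1n\sup\big\|w_j^{k+1}+\gamma w_{j-1}^{k+1}\big\|.\label{int}
\end{equation}
The first consequence is
\begin{equation}
N_j^k\le\lambda N_j^{k+1}+\beta_j+CN_{j-1}/j\qquad(j\ge1).\label{down}
\end{equation}
Next, $f=\xi\partial_tw_j^k$ satisfies
$(\partial_\tau+n+1)f=\xi\partial_t(w_j^{k+1}+\gamma w_{j-1}^{k+1})$.
Integrate this, and bound the right side by the integrals in
Eq.~\eqref{int} for the indices $(j,k+1)$ and $(j-1,k+1)$. We obtain
\begin{equation}
\xi\|\partial_tw_j^k\|\le C\lambda^k(dj+k+1)!\,
(\beta_j+N_j+N_{j-1}+N_{j-2}).\label{dt}
\end{equation}

For sequences define
$(A\star B)_j=\sum_i\binom ji^{-1}A_iB_{j-i}$. Let $N^\star$ be the
$(m+1)$-fold $\star$ power of $N$. It dominates the lower powers,
since $N_0\ge1$. Put
$$R_j=\beta_j+\big(N^\star_j+N^\star_{j-1}+N^\star_{j-2}\big)/j.$$
We claim that Eq.~\eqref{P} implies
\begin{equation}
\big\|w_j^{k+3}-w_{j-1}^{k+m}\big\|\le CR_j\lambda^k(dj+k+3)!
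\qquad(j\ge1,\ k\ge0).\label{rem}
\end{equation}
The left side comes from $U_{XXX}-y\partial_X^mU$, and the term
$\xi^3U_t$ is covered by Eq.~\eqref{dt}. Every other term of order
$y^j$ is a bounded multiple of a product
$\prod\partial_X^{k_i}U_{j_i}$, with $\sum j_i$ equal to $j$ or
$j-1$. Set $n_i=dj_i+k_i$. The weight conditions give
$\sum(n_i+1)\le dj+4$ and $\sum n_i\le dj+2$. Taking norms of Taylor
coefficients in $X$, we have
$$\partial_X^{k_i}U_{j_i}\ll\frac{N_{j_i}\lambda^{k_i}n_i!}
{(1-\lambda X)^{n_i+1}},\qquad
\prod\partial_X^{k_i}U_{j_i}\ll
\frac{C\prod N_{j_i}n_i!}{(1-\lambda X)^{dj+4}}.$$
Multinomial coefficients are nondecreasing in each entry, so
$$\frac{\prod n_i!}{(dj+3)!}\le\frac1j\,\frac{\prod n_i!}{(\sum n_i)!}
\le\frac1j\,\frac{\prod j_i!}{(\sum j_i)!}.$$
Differentiating $k$ times at $X=0$ and summing over the $j_i$ proves
Eq.~\eqref{rem}.

Eq.~\eqref{rem} gives $N_j^k\le\lambda^dN_{j-1}+CR_j$ for $k\ge3$.
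At order $j+1$ it gives $N_j^k\le N_{j+1}+CR_{j+1}$ for $k\ge m$.
Applying Eq.~\eqref{down} at most $3$ and $m$ times, respectively,
we arrive at
\begin{subequations}
\begin{align}
N_j&\le1.1\,N_{j-1}+CR_j,\label{fw}\\
N_j&\le1.1\,N_{j+1}+C(R_j+R_{j+1}).\label{bw}
\end{align}
\end{subequations}

\lead{Step 4: a bound for the inner coefficients.} Suppose that
$N_i\le L\alpha^i$ for all $i$, that $N_i\le M\delta^i$ for
$i\le j$, and that $\alpha\le3\delta/2$. Then
\begin{equation}
N_i^\star\le C(L)M\delta^i\qquad(i\le j).\label{conv}
\end{equation}
Indeed, for two factors we use the first bound on the one with the
smaller index $l\le i/2$, together with $\binom il\ge2^l$. The
product is then at most $8LM\delta^i$. It is also at most
$4L^2\alpha^i$, so the argument can be repeated.

First take $T=\infty$. For large $j$, the multiple of $N_j$
contained in $CR_j$ can be moved to the left of Eq.~\eqref{fw}. Thus
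$Y=\sum_{j\ge1}N_j\zeta^j$ satisfies
$$Y\ll C\big\{\zeta/(1-\zeta)+(Y^2+\zeta+\zeta^2)(1+Y)^{m+1}\big\}.$$
As for Eq.~\eqref{maj}, $\Lambda=\limsup N_j^{1/j}$ is finite. If
$\Lambda>1.1$, choose $1.1<\delta<\Lambda<\alpha\le3\delta/2$.
Eqs.~\eqref{fw} and \eqref{conv} give
$$N_j\delta^{-j}\le(1.1/\delta+C/j)\max_{i\le j}N_i\delta^{-i}+C.$$
Then $N_j\delta^{-j}$ is bounded, which contradicts
$\delta<\Lambda$. Hence $N_j\le L\cdot1.2^j$, with one $L$ for all
$T$.

Now take $T<\infty$, $\alpha=1.2$ and $\delta=0.8$. By smallness,
$M=\sup_jN_j\delta^{-j}$ is finite. Eqs.~\eqref{bw} and \eqref{conv}
give
$$N_j\delta^{-j}\le(0.88+C/j)M+C.$$
We use this when $C/j\le0.1$, and $N_j\delta^{-j}\le L\cdot1.5^j$
for the finitely many other $j$. It follows that $M$ is bounded
independently of $T$. Letting $T\to\infty$ and using
Eq.~\eqref{lim}, we find
\begin{equation}
|c_j(b)|\le C\cdot0.8^j(dj)!.\label{false}
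\end{equation}

\lead{Step 5: the case $b=0$.} We show that
\begin{equation}
\sum_j|c_j(0)|/(dj)!=\infty,\label{true}
\end{equation}
which contradicts Eq.~\eqref{false}. Let $g=-\gamma$, so that $g$ is
$0$ or $6/5$. Put $y=\eta^{-d}$, $f=\sum c_j\eta^{-1-dj}$ and
$\mathcal D=-(1-g/\eta)^{-1}\partial_\eta$. The inner system says
that $\mathcal D^kf=\eta^{-k-1}\sum_jc_j^ky^j$ and
\begin{equation}
\mathcal D^3f-\mathcal D^mf=2\mathcal D(f^3).\label{inner}
\end{equation}
Consider the inverse Laplace transform of $\eta^{-n}$, $n\ge1$, in
the variable $\zeta=\eta-g\log\eta$. Integration by parts and
Hankel's formula give
$$e_n(s)=\frac1{2\pi i}\int e^{s\zeta}\eta^{-n}\,{\rm d}\zeta
=\frac n{2\pi is}\int e^{s\eta}\eta^{-n-1-gs}\,{\rm d}\eta
=\frac{n\,s^{n-1+gs}}{\Gamma(n+1+gs)}.$$
Hence $e_n*e_l=e_{n+l}$, where $*$ is convolution on $[0,s]$. We
also have $\mathcal D\eta^{-n}=n\sum_{l\ge0}g^l\eta^{-n-1-l}$, and
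the sum $n\sum_{l\ge0}g^le_{n+1+l}$ telescopes to $se_n$. Finally,
$0\le e_n\le1/(n-1)!$ on $[0,1]$.

The series $\sum_{n\ge1}A_n\eta^{-n}$ with
$\sum|A_n|/(n-1)!<\infty$ form a Banach algebra on which
$\mathcal D$ is bounded. By the above, $\eta^{-n}\mapsto e_n$ maps
it continuously into $C[0,1]$, taking products to convolutions and
$\mathcal D$ to multiplication by $s$. If Eq.~\eqref{true} were
false, the image of $f$ would be a real continuous function $\mu$
with $\mu(0)=1$, and Eq.~\eqref{inner} would become
$$s^2(1-s^d)\mu(s)=2(\mu*\mu*\mu)(s),\qquad0\le s\le1.$$
Let $s_0\in(0,1]$ be the first zero of $(1-s^d)\mu$. Then $\mu>0$ on
$[0,s_0)$, so the right side is positive at $s_0$, while the left
side vanishes. This proves Eq.~\eqref{true}.

\lead{Step 6: general $b$.} For any $b$, the series
$U=\sum c_j^ky^jX^k/k!$ is a $\tau$-independent solution of
Eq.~\eqref{T}. Its coefficients $U_j$ are therefore holomorphic in
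$|X|<1$. By homogeneity, $E=U_{XXX}-6U^2U_X-y\Phi$ satisfies
$(d\,y\partial_y+4)E=(1-X+\gamma y)E_X$. Since $E$ vanishes at
$X=0$, it vanishes identically. The derivation of Eq.~\eqref{fw}
applies to this $U$ with the $\beta_j$ omitted, because
Eq.~\eqref{Tk} is now algebraic and there is no $t$ derivative. Its
constants are locally uniform in $b$.

By the part of Step 4 that uses only Eq.~\eqref{fw}, the
plurisubharmonic functions $j^{-1}\log(|c_j(b)|/(dj)!)$ are locally
uniformly bounded above, and their upper limit $\varphi(b)$ is at
most $\log1.2$. Its upper regularization $\varphi^*$ is
plurisubharmonic and bounded above on $\C^\ell$, hence constant. By
Eq.~\eqref{true}, this constant is at least $\varphi(0)\ge0$. The
set $\{\varphi<\varphi^*\}$ is pluripolar by the theorem of Bedford
and Taylor \cite{BT}. So $\{\varphi<0\}$ is pluripolar, omits $0$,
and contains every $b$ satisfying Eq.~\eqref{false}. Let $Z$ be the
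union of its preimages under the two normalizations $u\mapsto ru$ of
Step 1. This proves (i).

\lead{Step 7: pointwise divergence.} Suppose that
$(|P_j(z)|/j!^d)^{1/j}\to0$ on a nonpolar set. Choose concentric
discs $D_1\Subset D_2$, relatively compact in the domain of the
$P_j$, such that the part of this set in $D_1$ is nonpolar. A
countable union of polar sets is polar. Hence, for some $B\ge1$, we
have $|P_j|\le B^jj!^d$ for all $j\ge1$ on a nonpolar compact subset
of $\overline{D_1}$.

Let $A_J\ge1$ be the least number such that $|P_j|\le A_J^jj!^d$ on
$D_1$ for $1\le j\le J$. The proof of Theorem 1, at $t_0=1/3$ or
$t_0=0$ respectively, gives $|P_j|\le(CA_J)^jj!^d$ on $D_2$ for
these $j$. The two constants theorem \cite{Ran} now gives
$A_J\le B^{1-\theta}(CA_J)^\theta$, with $C\ge1$ and $\theta<1$
independent of $J$. So $A_J$ is bounded.

The subharmonic functions $j^{-1}\log(|P_j|/j!^d)$ are thus
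uniformly bounded above on $D_2$. By the Brelot-Cartan theorem
\cite{Ran}, their regularized upper limit is $-\infty$ on a nonpolar
set, and hence everywhere. By Hartogs' lemma the series is small,
which contradicts (i). \hfill$\square$

\lead{Remark.} Three consequences should be noted.

(i) For the similarity series of \cite{JYL} with dissipation,
Theorem 1 confirms convergence for small $|\epsilon^3t|$, locally
away from the poles of $P_0$, provided that the integration
constants grow at most geometrically. With fourth order dispersion,
the convergence suggested there for large $t$ fails for every choice
of the constants.

(ii) A convergence control parameter $\theta\neq1$ replaces
$\epsilon$ by $q\epsilon(1-\theta)/(1-\theta q)$ \cite{Zhang}. This
substitution is invertible near $q=0$, so it cannot remove the
divergence.

(iii) An exceptional set $Z$ is needed. Take $a=-1$ and the fifth
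order mKdV flow
$F=(u_{xxxx}-10u^2u_{xx}-10uu_x^2+6u^5)_x$. Then
$u=\tanh(x+2t+6\epsilon t)$ solves Eq.~\eqref{eq} and is holomorphic
in $\epsilon$ near $0$.

\medskip
As an example of Theorems 1 and 3, take $a=-1$, $F=u_{xx}$ and the
kink $u_0=k\tanh kz$ of \cite{JYL}, where $z=x+2k^2t$ and $k>0$. The
known exact front \cite{JMS} with the same speed is
$$u=\frac\epsilon6+\nu\tanh\nu z,\qquad\nu^2=k^2-\frac{\epsilon^2}{12}.$$
It is meromorphic in $\epsilon$. For real $z\neq0$ its nearest poles
are at $\epsilon^2=12k^2+3\pi^2/z^2$. Its series therefore converges
on the whole real line when $|\epsilon|<2\sqrt3\,k$, and diverges
for large $|z|$ when $|\epsilon|>2\sqrt3\,k$. The values
$\epsilon=2.9$, $k=1$ plotted in \cite{JYL} lie below this
threshold.

In summary, the weight of the perturbation \eqref{F} decides the
behaviour of the series. Up to weight four, every local holomorphic
mKdV solution has convergent perturbation series. From weight five
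on, no nonconstant solution has one unless $b\in Z$, and the series
is useful as an exponentially accurate asymptotic expansion. The
convergence and accuracy statements of Theorem 1 are local in $x$
and $t$. We have not determined $Z$, and it would be interesting to
know how much of it is explained by integrable perturbations.

\end{document}
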